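# Probability Density Functions of Decaying Passive Scalars in Periodic Domains: Collapse of the Core at Large Peclet Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the probability density function (pdf) of a passive scalar decaying in the random sine flow, in the strange eigenmode regime. Sukhatme argued from Sinai–Yakhot theory that the pdf of the normalized scalar acquires a universal Gaussian core as the diffusivity κ tends to zero. We prove that it collapses instead onto a delta function at the origin. At all but a vanishing fraction of times, the mean absolute value of the normalized scalar is bounded by a positive power of κ, and its flatness grows as a power of the Peclet number. For pulsed diffusion this holds for every flow strength and every initial condition. For continuous diffusion it holds if the decay rate stays bounded, as the Gaussian prediction also assumes.

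## I. Introduction

We consider a mean zero scalar $\phi$, decaying freely on the torus $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ according to the advection-diffusion (AD) equation

$$\partial_t\phi+\vec u\cdot\nabla\phi=\kappa\,d(t)\nabla^2\phi,\qquad \vec u=\big(a_1(t)\sin(y+p_j),\ a_2(t)\sin(x+q_j)\big),\quad j-1\le t<j. \tag{1}$$

The phases $p_j,q_j$ are independent and uniform. Fix any flow strengths $A_1,A_2>0$, so that the Peclet number is proportional to $1/\kappa$. We treat two protocols.

- *Continuous diffusion.* Here $d\equiv1$, with $a_1=2A_1$ in the first half of each period and $a_2=2A_2$ in the second.
- *Pulsed diffusion.* Here $a_1=3A_1$, $a_2=3A_2$ and $d=3$ in the first, second and last third of each period, respectively.

The coefficients vanish otherwise. The second protocol is the scheme simulated in [1], without the spatial grid.

Let $\langle\cdot\rangle$ denote the spatial average and put $X=\phi/\langle\phi^2\rangle^{1/2}$. At long times $X$ is observed to settle into a statistically steady state, the strange eigenmode [2–4]. Sukhatme [1] applied the formalism of Sinai and Yakhot [5] to this state and concluded that $\ln P(X)\sim-X^2/2$ near $X=0$ as $\kappa\to0$. Fereday and Haynes [4] argued heuristically from stretching statistics that the tails are algebraic. Later work examined the decay rate [6,7] and, for unidirectional shear, intermittency in time [8].

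On the rigorous side, exponential mixing [11], enhanced dissipation [12] and the forced spectrum [13] have been established for this flow. The decay rate has been bounded uniformly in κ for white-in-time flows [14,15]. These results concern quadratic quantities, and we know of no theorem on the large Peclet number pdf of the eigenmode. We determine its limit, which is not Gaussian.

The mechanism is related to the one proposed for forced scalars with a finite lifetime [9,10]. Trajectories that stretch more slowly than average, by a fraction η, carry scalar that left the large scales earlier. The large scales were then stronger by a factor $\kappa^{-c\eta}$. Such trajectories still fill an area $\kappa^{C\eta^2}$, so for small η they outweigh the typical ones. The difficulty is to prove this in a single realization, with no information on the eigenmode.

## II. The PDF at Large Peclet Number

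Norms refer to normalized area, and $\|\cdot\|=\|\cdot\|_2$ for functions. Write $\phi_j$ for the scalar at time $j$. Let $\lambda>0$ be the Lyapunov exponent of the flow, and put $\Lambda=\ln(1/\kappa)$ and $n_\kappa=\lceil\Lambda/\lambda\rceil$.

**Theorem 1.** *For either protocol there is $c\in(0,1)$, depending only on $A_1,A_2$, with the following property. For every $N$ there is $\kappa_N>0$ such that, for $\kappa<\kappa_N$, every mean zero $\phi_0\in L^2$ and every integer $n\ge n_\kappa$,*

$$\|\phi_n\|_1\le\kappa^c\|\phi_n\|+\kappa^N\|\phi_{n-n_\kappa}\|$$

*with probability at least $1-\kappa^c$.*

The last term matters only when the decay is abnormally fast. Define the decay rate of the variance by

$$\alpha(\kappa)=\limsup_{n\to\infty}n^{-1}\,\mathbb E\ln\big(\|\phi_0\|^2/\|\phi_n\|^2\big).$$

**Theorem 2.** *Let $\phi_0\ne0$ be a mean zero function in $L^2$. For continuous diffusion, assume that $\alpha(\kappa)$ stays bounded as $\kappa\to0$. For pulsed diffusion no assumption is needed. Then*

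$$\lim_{\kappa\to0}\ \limsup_{n\to\infty}\ \frac1n\sum_{j=1}^n\mathbb P\big(\langle|X_j|\rangle>2\kappa^c\big)=0 .$$

Whenever $\langle|X|\rangle\le2\kappa^c$, the inequalities of Markov and Hölder give

$$\text{area}\{|X|>\kappa^{c/2}\}\le2\kappa^{c/2},\qquad \langle|X|^p\rangle\ge(2\kappa^c)^{-(p-2)}\quad(p>2). \tag{2}$$

Hence the time averaged pdf, and any self-similar pdf, tends weakly to $\delta(X)$, although $\langle X^2\rangle=1$.

### A. Consequence for the conditional dissipation

The Sinai–Yakhot formula reads $P(X)\propto G(X)^{-1}\exp[-\int_0^Xu\,du/G(u)]$, where $G$ is the normalized conditional dissipation. The Gaussian core in [1] follows from supposing that $G\to1$.

If $G$ were bounded above and below on $[-1,1]$ uniformly in κ, then $P$ would be uniformly bounded there. This contradicts (2). It is therefore the supposition on $G$ that fails.

## III. Stretching Statistics

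From now on $c,C$ denote positive constants that may change from line to line. They depend only on $A_1,A_2$ and on any indicated subscripts. Let $f_{s,t}$ be the flow map from time $s$ to time $t$, in either order.

### A. Single trajectories and pairs

The law of the flow is translation invariant. Along a trajectory fixed at its initial or its final time, the Jacobians of successive periods are independent copies of

$$S=\begin{pmatrix}1&0\\A_2\cos\theta'&1\end{pmatrix}\begin{pmatrix}1&A_1\cos\theta\\0&1\end{pmatrix},$$

with $\theta,\theta'$ independent and uniform. Put $\Pi_r=S_r\cdots S_1$. For unit vectors $v,w$,

$$\mathbb P(|w\cdot Sv|\le s)\le Cs^{1/4},\qquad \mathbb P(|\Pi_rv|\le s\|\Pi_r\|)\le Cs^{1/4}. \tag{3}$$

Indeed, $w\cdot Sv$ is affine in each cosine, and its largest coefficient is bounded below. Apply twice the bound $\mathbb P(|c_0+c_1\cos\theta|\le s\max|c_i|)\le Cs^{1/2}$. The second estimate follows by taking for $w$ the most expanded direction of $S_r\cdots S_2$.

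The law of $S$ has compact support, preserves no finite set of lines, and generates an unbounded group. By the theorems of Furstenberg and Le Page [16], $\lambda>0$ and the induced chain on directions has a spectral gap on Hölder functions. Solving its Poisson equation gives a continuous, even, positive function ϱ on $\mathbb R^2\setminus\{0\}$, homogeneous of degree one, with

$$\mathbb E\ln\varrho(Sv)=\ln\varrho(v)+\lambda .$$

Thus $\ln\varrho(\Pi_rv)-\lambda r$ is a martingale with bounded increments. The Azuma–Hoeffding bounds give $\beta\in(0,1)$ and $\gamma>0$ such that

$$\mathbb P\big(|\ln\|\Pi_r\|-\lambda r|>a\big)\le Ce^{-ca^2/r},\qquad \mathbb E|\Pi_rv|^{-\beta}\le Ce^{-\gamma r}. \tag{4}$$

The separation $\Delta_r$ of two particles is a Markov chain preserving area. After decreasing γ, it satisfies

$$\mathbb E|\Delta_r|^{-\beta}\le Ce^{-\gamma r}|\Delta_0|^{-\beta}+C,\qquad |\mathbb Eg(\Delta_r)-\langle g\rangle|\le Ce^{-\gamma r}|\Delta_0|^{-\beta}\|g\|_\infty . \tag{5}$$

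This is the two-point ergodicity underlying [11], and we recall the argument. Linearizing a fixed large number of periods at small separation and using (4) gives the first bound.

For the second, note that the shears add $2A_1\sin(\Delta_y/2)\cos\theta$ to $\Delta_x$ and then $2A_2\sin(\Delta_x/2)\cos\theta'$ to $\Delta_y$. Starting from any $\Delta\ne0$, two periods therefore produce a density bounded below near Δ, locally uniformly in Δ. The punctured torus is connected, so all sufficiently high even iterates have a common minorizing measure on each compact subset. Together with the first bound, these are the hypotheses of Harris' theorem [17], whose conclusion is the second bound.

### B. Slow trajectories in a single realization

We need slow trajectories to be present in nearly every realization, and not merely on average. The proof adapts the martingale method for directed polymers [18].

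**Lemma 1.** *There are $b,C_0,\sigma_0>0$ such that the following holds for $0<\sigma\le\sigma_0$. Let ν be a probability measure on $\mathbb T^2$ with*

$$\nu\otimes\nu\{|z-z'|\le e^{-br}\}\le e^{-C_0\sigma^2r}.$$

*Then, with probability at least $1-C_\sigma e^{-c_\sigma r}$,*

$$\nu\Big\{z:\max_{j\le r}\|Df_{0,j}(z)\|\le e^{(\lambda-b\sigma)r}\Big\}\ge e^{-C_0\sigma^2r}.$$

*Proof.* Fix a unit vector $e$. Let $M_j(z)=\ln[\varrho(Df_{0,j}(z)e)/\varrho(e)]-\lambda j$, with increments $\xi_j(z)$. In this proof, assertions about random quantities hold outside events of the stated exponentially small probability.

*Distinct points stretch differently.* Suppose two points begin a period with separation Δ and unit tangent vectors $v,v'$. Their increments have the forms

$$F(\cos\theta,\cos\theta'),\qquad F'\big(\cos(\theta+\Delta_y),\cos(\theta'+s(\theta))\big),$$

where $s(\theta)=\Delta_x+A_1(\sin(\theta+\Delta_y)-\sin\theta)$. Let $\Delta_y/\pi$ be irrational and $v_2\ne0$, and suppose the increments agree for all phases.

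A continuous $2\pi$-periodic function is constant if it is even about two points whose distance is an irrational multiple of π. The number $s(\theta)/\pi$ is irrational for all but countably many θ. Applying this first in $\theta'$ and then in θ shows that $F$ is constant. But the set of possible vectors $Sv$ has interior points, and ϱ cannot be constant on an open set.

The mean square difference of the increments is therefore positive. It is also continuous in $(v,v',\Delta)$. By (3), choose $\rho>0$ so that $|v_2|\ge\rho$ with probability at least $0.9$ after any period. By compactness, the mean square difference is at least $c$ for all such $v$, all $v'$, and all Δ in a set of area at least $0.9$. Hence (5) gives

$$\mathbb E\big(\xi_j(z)-\xi_j(z')\big)^2\ge c\big(1-Ce^{-\gamma j}|z-z'|^{-\beta}\big),\qquad j\ge2. \tag{6}$$

*The partition function.* Put $Z_j=\int e^{-\sigma M_j}d\nu$ and $d\nu_j=Z_j^{-1}e^{-\sigma M_j}d\nu$. Since the increments are bounded,

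$$\ln Z_j-\ln Z_{j-1}\ge-\sigma\int\xi_j\,d\nu_{j-1}+c\sigma^2\,\mathrm{Var}_{\nu_{j-1}}(\xi_j). \tag{7}$$

The integrals are martingale differences. For any fixed $\delta\in(0,1)$, their partial sums up to time $r$ are at most $\delta\sigma r$ in modulus. In particular $Z_j\ge e^{-\sigma^2r}$.

Call a pair *close* if initially $|z-z'|\le e^{-br}$. We have $\mathbb Ee^{-\sigma M_j(z)-\sigma M_j(z')}\le e^{C\sigma^2r}$. For $C_0$ large, Markov's inequality then shows that close pairs have $\nu_j\otimes\nu_j$ measure at most $1/2$ for all $j\le r$.

Divide time into blocks of fixed length $r_0$. Take $\sigma_0$ so small that the density of $\nu_j\otimes\nu_j$ changes by at most a factor 2 within a block. Put

$$I_i=1+\iint_{\text{not close}}|f_{0,ir_0}z-f_{0,ir_0}z'|^{-\beta}\,d\nu_{ir_0}\,d\nu_{ir_0}.$$

By (5), for $r_0$ large the conditional expectation of $I_{i+1}$ is at most $I_i/4+C_1$, with $C_1$ independent of $r_0$. Call block $i$ *good* if $I_i\le8C_1$, and let $k_i$ count the good blocks before $i$. Then $2^iI_i(2+2C_1)^{-k_i}$ is a supermartingale.

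For $b$ small, $I_0\le2^{1+r/(2r_0)}$. Since $I_i\ge1$, a fixed positive fraction of the blocks up to time $r$ are good. If $r_0$ is large, (6) bounds below the conditional expectation of the last variance in each good block. Azuma's inequality now gives $\sum_{j\le r}\mathrm{Var}_{\nu_{j-1}}(\xi_j)\ge cr$. Taking δ small in (7), we obtain

$$Z_r\ge e^{c_2\sigma^2r},$$

with $c_2>0$ independent of σ.

*Level sets.* For a large constant $C_2$,

$$\mathbb E\int_{-M_r>C_2\sigma r}e^{-\sigma M_r}d\nu\le e^{-C_2\sigma^2r}\,\mathbb Ee^{-2\sigma M_r}\le e^{-\sigma^2r}.$$

This set thus contributes at most 1 to $Z_r$. The set $-M_r<c_2\sigma r/2$ contributes at most $e^{c_2\sigma^2r/2}$. It follows that $\nu\{M_r\le-c_2\sigma r/2\}\ge e^{-C_2\sigma^2r}$.

Finally, by (3) and (4), a given $z$ satisfies

$$\max_{j\le r}\|Df_{0,j}(z)\|\le e^{c_2\sigma r/4}|Df_{0,r}(z)e|$$

except with probability $Cre^{-c\sigma r}$. The exceptional points have ν measure at most $e^{-c\sigma r/2}$. For small σ this is far below $e^{-C_2\sigma^2r}$, and removing them proves the lemma. ∎

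## IV. Analytical Investigation

We now prove Theorem 1. By conditioning on the past, we may take $n=n_\kappa$ and $\|\phi_0\|=1$.

Fix a small $\eta>0$ and put $\epsilon=\eta^3$. An event is *likely* if its probability is at least $1-\kappa^{c_\eta}$ for small κ. An intersection of $O(\Lambda)$ likely events is likely. A quantity is *negligible*, written $O(\kappa^\infty)$, if it has a deterministic bound $C_{N,\eta}\kappa^N$ for every $N$.

### A. Scales and standard estimates

Let $L_{s,t}$ be the solution operator of (1), $e_k=e^{ik\cdot z}$, and $(g,h)=\langle g\bar h\rangle$. Let $P_R$ be a smooth, even Fourier cutoff with values in $[0,1]$, equal to 1 for $|k|\le R$ and 0 for $|k|\ge2R$. Its kernel decays rapidly beyond distance $1/R$. We write $\partial^j$ for derivatives of order $j$.

We have $L_{s,t}\psi=\mathbb E_W\,\psi\circ f^W_{t,s}$, where $f^W$ is the area preserving flow with added Brownian noise. The adjoint has the same form with the forward flow. For a constant $\bar\lambda\ge\lambda$, derivatives of order $j$ of both $f$ and $f^W$ are at most $C_je^{j\bar\lambda|t-s|}$. Put

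$$T_1=\lfloor\Lambda/(100\bar\lambda)\rfloor .$$

Over times up to $T_1$, Gronwall's inequality shows that $f^W$ and $f$ are $\kappa^{0.38}$-close in $C^1$, except for noise of negligible probability.

We use two further standard facts. Energy estimates give $\|\partial^jL_{t,t+1}\psi\|\le C_j\kappa^{-j/2}\|\psi\|$, and likewise for the adjoint. Non-stationary phase, applied for each realization of the noise, gives a constant $C_*$ such that

$$|(L_{t,t+1}e_k,e_{k'})|\le C_j(|k|+|k'|)^{-j}\quad\text{if }|k|>C_*|k'|\text{ or }|k'|>C_*|k|. \tag{8}$$

We also need a mixing estimate. For real ψ of mean zero,

$$\mathbb E|(\psi,e_k\circ f_{0,r})|^2=\iint\psi(z)\psi(z')\,\mathbb Ee^{ik\cdot\Delta_r}\,dz\,dz'.$$

By (5) and Young's inequality, this is at most $Ce^{-\gamma r}\|\psi\|^2$. Comparing $f^W$ with $f$ and summing over $k$ gives

$$\mathbb E\|P_RL_{0,r}\psi\|^2\le C(R^2e^{-\gamma r}+\kappa^{1/2})\|\psi\|^2\qquad(r\le T_1,\ R\le\kappa^{-1/100}). \tag{9}$$

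A diffusive blob at time $n$, traced back to time $t$, typically has length $\ell_t=\kappa^{1/2}e^{\lambda(n-t)}$. Let $t_2$ be the least integer with $\ell_{t_2}\le\kappa^{2\eta}$, and put

$$T'=\lceil7\eta\Lambda/\gamma\rceil,\qquad t_1=t_2-T',\qquad t_3=n-T_1,$$

$$R_t=\kappa^{-\eta}/\ell_t,\qquad \hat R_t=\kappa^{-K'\eta}/\ell_t,\qquad H=\kappa^{K\eta}.$$

Choose $K$, and then $K'>1$, large and independent of η, so that

$$He^{\bar\lambda T'}\le\kappa^{2\eta},\qquad \hat R_{t_1}\ge\kappa^{-(K+3)\eta},\qquad \hat R_{t_1}\ge(2C_*)^{T'+1}R_{t_2}.$$

For small η we have $1\le t_1<t_2<t_3$ and $T'\le T_1$.

Partition the torus into equal squares of side between $H$ and $2H$. Let $E_t$ be the union of the $\lfloor\kappa^{-\eta}\rfloor$ squares on which $|P_{\hat R_t}\phi_t|^2$ has the largest integrals. Split

$$P_{\hat R_t}\phi_t=\phi_t^\sharp+\phi_t^\flat,$$

where $\phi^\sharp_t$ is the restriction to $E_t$. Put

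$$m_t=\|\phi_t^\flat\|,\qquad m_*=\max_{t_1\le t\le t_3}m_t .$$

The peaks $\phi^\sharp_t$ will affect only a small area at time $n$. We show that typical values of $\phi_n$ are much smaller than $m_*$, whereas $\|\phi_n\|$ is almost as large as $m_*$.

### B. The scalar at a typical point

**Proposition 1.** *It is likely that there are a constant $\bar\phi$ and a set $\mathcal E$ of area at most $\kappa^{c_\eta}$ with*

$$\|(\phi_n-\bar\phi)1_{\mathcal E^c}\|\le\kappa^{\eta/20}m_*+O(\kappa^\infty).$$

*Proof.* Write $z_t=f_{n,t}z$. Call $z$ *regular* if

$$\big|\ln\|Df_{s,t}(z_s)\|-\lambda(t-s)\big|\le\epsilon\Lambda\quad\text{for all integers }0\le s\le t\le n. \tag{10}$$

By (4) and Markov's inequality, it is likely that the irregular points have area at most $\kappa^{c_\eta}$. We place them in $\mathcal E$.

*Linearization.* Let $z$ be regular and $t\ge t_2$. Variation of constants writes the displacement $f^W_{n,t}z-z_t$ as a centered Gaussian vector plus a quadratic remainder. The Gaussian has covariance

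$$2\kappa\int_t^nd(\tau)\,Df_{\tau,t}Df_{\tau,t}^{\mathsf T}\,d\tau .$$

By (10), it is at most $\kappa^{-2\epsilon}\ell_t$ at all these times, except with negligible probability. As long as the displacement at later times τ is at most $2\kappa^{-2\epsilon}\ell_\tau$, the remainder is at most

$$C\int_t^n\kappa^{-\epsilon}e^{\lambda(\tau-t)}\kappa^{-4\epsilon}\ell_\tau^2\,d\tau\le C\kappa^{-5\epsilon}\ell_t^2 .$$

Since $\ell_t\le\kappa^{2\eta}$, the assumed bound persists by continuity. Thus the kernel of $L_{t,n}$ at $z$ has negligible mass beyond distance $2\kappa^{-2\epsilon}\ell_t$ from $z_t$.

Keep only the last period in the covariance, and use $|M^{-\mathsf T}k|=|Mk^\perp|$ for $\det M=1$. This gives

$$|L_{t,n}e_k(z)|\le\exp\big(-c\kappa|Df_{t,n}(z_t)k^\perp|^2\big)+C\kappa^{-5\epsilon}|k|\ell_t^2+O(\kappa^\infty). \tag{11}$$

Only the part of (10) between times $t$ and $n$ has been used.

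*The last $T_1$ periods.* We claim that, for regular $z$,

$$\phi_n(z)=L_{t_3,n}P_{R_{t_3}}\phi_{t_3}(z)+O(\kappa^\infty). \tag{12}$$

Let $\mathcal K$ be the kernel of $L_{t_3,n}$ at $z$. Put $M_1=Df_{t_3-T_1,t_3}$ and $M_2=Df_{t_3,n-1}$ along the trajectory. Choose unit vectors $w_1,w_2$ with

$$|M_1^{-1}w_1|=\|M_1\|^{-1},\qquad |M_2w_2|=\|M_2\|^{-1}.$$

The singular value decompositions give

$$\|M_2M_1\|\le\|M_1\|\|M_2\|\,|w_1\wedge w_2|+\frac{\|M_1\|}{\|M_2\|}+\frac{\|M_2\|}{\|M_1\|}.$$

Hence (10) implies $|w_1\wedge w_2|\ge c\kappa^{3\epsilon}$.

Both $\phi_{t_3}$ and $\mathcal K$ are noise averages of functions $g\circ f^W$, with $|\partial^jg|\le C_j\kappa^{-2-j/2}$. For $\phi_{t_3}$ take $g=\phi_{t_3-T_1}$. For $\mathcal K$ take the kernel of $L_{n-1,n}$.

Let χ be a smooth cutoff to the ball of radius $\kappa^{1/4}$ about $z_{t_3}$, equal to 1 on the ball of half that radius. Outside the exceptional noise, the Jacobians of the two noisy maps on this ball are within $\kappa^{0.2}$ of $M_1^{-1}$ and $M_2$. Their derivatives of order $j$ are at most $C_j\kappa^{-j/100}$. With $\rho=\kappa^{-1/2-\epsilon}e^{-\lambda T_1}$, the chain rule yields

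$$|(w_1\cdot\nabla)^j(\chi\phi_{t_3})|+|(w_2\cdot\nabla)^j(\chi\mathcal K)|\le C_j\kappa^{-2}\rho^j. \tag{13}$$

Because the kernels are localized, the error in (12) equals $(\chi\mathcal K,(1-P_{R_{t_3}})\chi\phi_{t_3})+O(\kappa^\infty)$. Every $|k|\ge R_{t_3}$ satisfies

$$\max_i|k\cdot w_i|\ge c\kappa^{4\epsilon-\eta}\rho\ge\kappa^{-\epsilon}\rho .$$

Split the Fourier sum according to which $i$ attains the maximum. On each part, (13) makes one factor negligible in $\ell^2$, while the other is polynomially bounded. This proves (12).

*Telescoping.* Put $\mathcal C_t=P_{R_{t+1}}L_{t,t+1}-L_{t,t+1}P_{R_t}$. Then

$$L_{t_3,n}P_{R_{t_3}}\phi_{t_3}=L_{t_2,n}P_{R_{t_2}}\phi_{t_2}+\sum_{t=t_2}^{t_3-1}L_{t+1,n}\mathcal C_t\phi_t. \tag{14}$$

The matrix element of $\mathcal C_t$ vanishes if both wavenumbers are below $R_t$, or if both are above $2R_{t+1}$. By (8), up to negligible errors in $L^2$,

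$$\mathcal C_t\phi_t=\mathcal C_t\phi_t^\sharp+\psi_t,$$

where $\psi_t$ is the part of $\mathcal C_t\phi^\flat_t$ with $cR_t\le|k|\le CR_t$. In particular $\|\psi_t\|\le2m_t$.

Since $\|\phi^\sharp_t\|_\infty\le\kappa^{-1}$, kernel localization makes $L_{t+1,n}\mathcal C_t\phi_t^\sharp(z)$ negligible unless $z_t$ is within $\kappa^\eta$ of $E_t$. These points have area at most $C\kappa^{-\eta}\kappa^{2\eta}$, and we add them to $\mathcal E$.

Let $\mathcal G(z)$ be the event that (10) holds between times $t+1$ and $n$. The function $\psi_t$ is independent of the flow during that interval. Conditionally on $\psi_t$, translation invariance and Parseval's identity give

$$\mathbb E\big\langle1_{\mathcal G}|L_{t+1,n}\psi_t|^2\big\rangle=\sum_k|\hat\psi_t(k)|^2\ \mathbb E\big[1_{\mathcal G(0)}|L_{t+1,n}e_k(0)|^2\big].$$

Apply (3) with $s=\kappa^{\eta/2}$. Outside an event of probability $C\kappa^{\eta/8}$, the first term in (11) is at most $\exp(-c\kappa^{2\epsilon-\eta})$ on $\mathcal G(0)$. The second term is at most $C\kappa^{\eta-5\epsilon}$. The right side above is thus at most $C\kappa^{\eta/8}m_t^2$. By Markov's inequality, it is likely that

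$$\|1_{\mathcal G}L_{t+1,n}\psi_t\|\le\kappa^{\eta/18}m_t\qquad\text{for all }t_2\le t<t_3 .$$

*The large scales.* It remains to treat the first term of (14). Iterating (8) gives

$$P_{R_{t_2}}\phi_{t_2}=P_{R_{t_2}}L_{t_1,t_2}(\phi^\sharp_{t_1}+\phi^\flat_{t_1})+O(\kappa^\infty).$$

The set $f_{t_1,t_2}(E_{t_1})$ consists of at most $\kappa^{-\eta}$ pieces, each of diameter at most $C\kappa^{2\eta}$. As before, the peaks contribute negligibly unless $z_{t_2}$ is within $\kappa^\eta$ of this set. We add those points to $\mathcal E$.

Put $\bar\phi=\langle\phi^\flat_{t_1}\rangle$. Constants are preserved by all the operators. Since $R_{t_2}^2e^{-\gamma T'}\le C\kappa^\eta$, estimate (9) makes it likely that $\phi^\flat_{t_1}-\bar\phi$ contributes at most $\kappa^{\eta/4}m_{t_1}$ in $L^2$. Summing the $O(\Lambda)$ contributions completes the proof. ∎

### C. Survival of the variance

The low wavenumber part of the scalar could be very small compared with the rest. We must therefore show that the rest cannot cancel it.

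**Lemma 2.** *Let $0\le s<t\le n$ be integers with $t-s\le T_1$. Let $B$ and $B^+$ be the balls of radii $h$ and $2h$ about $z$. Suppose that $\|Df_{s,j}(z)\|\le\Gamma$ for $s\le j\le t$, and that*

$$hR\ge\kappa^{-\eta},\qquad he^{2\bar\lambda(t-s)}\le1,\qquad \Gamma R\le\kappa^{\eta-1/2}.$$

*Then, with $R'=\kappa^{-\epsilon}\Gamma R$,*

$$\|1_BP_R\phi_s\|\le2\|1_{f_{s,t}(B^+)}P_{R'}\phi_t\|+O(\kappa^\infty).$$

*Proof.* Normalize $1_BP_R\phi_s$ in $L^2$ and apply $P_R$. Then multiply by a smooth cutoff supported in $B^+$ and equal to 1 within distance $3h/2$ of $z$. The resulting function $u_0$ satisfies

$$\|u_0\|\le1,\qquad \|\partial^ju_0\|\le C_jR^j,\qquad (\phi_s,u_0)=\|1_BP_R\phi_s\|+O(\kappa^\infty).$$

In Lagrangian coordinates, $\tilde\phi=\phi_\tau\circ f_{s,\tau}$ solves $\partial_\tau\tilde\phi=\kappa\mathcal A_\tau\tilde\phi$, where

$$\mathcal A_\tau=d(\tau)\,\nabla\cdot\big(Df_{s,\tau}^{-1}Df_{s,\tau}^{-\mathsf T}\nabla\big)$$

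is symmetric. On $B^+$, the hypotheses give $\|Df_{s,\tau}\|\le C\Gamma$ and $|\partial^jf_{s,\tau}|\le C_jR^{j-1}$ for $j\ge2$. The inverse map obeys the same bounds on the image of $B^+$.

Define $u_{i+1}(\tau)=-\kappa\int_s^\tau\mathcal A_{\tau'}u_i\,d\tau'$. These functions are supported in $B^+$, and

$$\|\partial^ju_i\|\le C_{i,j}(\kappa\Gamma^2R^2\Lambda)^iR^j\le C_{i,j}\kappa^{i\eta}R^j .$$

For $U=u_0+\dots+u_I$, the time derivative of $(\tilde\phi,U)$ is $\kappa(\tilde\phi,\mathcal A_\tau u_I)$. Hence $V=U(t)\circ f_{t,s}$ satisfies

$$(\phi_t,V)=(\phi_s,u_0)+O(\kappa^{I\eta}).$$

This function is supported in $f_{s,t}(B^+)$, with $\|V\|\le2$ and $\|\partial^jV\|\le C_{I,j}(\Gamma R)^j$. Thus $V=P_{R'}V+O(\kappa^\infty)$. Moving $P_{R'}$ onto $\phi_t$ and using Cauchy–Schwarz proves the lemma, since $I$ is arbitrary. ∎

**Proposition 2.** *For every $N$, it is likely that $m_*\le\kappa^{-C\eta^2}\|\phi_n\|+\kappa^N$. Here $C$ is independent of η and $N$, and the exponent in "likely" is independent of $N$.*

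*Proof.* Fix $t\in[t_1,t_3]$ and condition on the flow up to time $t$. We may suppose $m_t\ge\kappa^N$. At successive times $s$ we construct a probability measure ν, determined by the flow up to $s$, and numbers $w,R$ such that

$$w\,\nu\le|P_R\phi_s|^2\,dz. \tag{15}$$

We keep track of the concentration $\mathcal I(\nu)=\nu\otimes\nu\{|z-z'|\le H\}$.

At $s=t$ take $R=\hat R_t$. Scale down the measure $|P_R\phi_t|^2dz$ on each square of $E_t$ to the mass of the lightest such square, and normalize. This gives (15) with $w\ge m_t^2$. Each square now has ν measure at most $1/\lfloor\kappa^{-\eta}\rfloor$, so $\mathcal I(\nu)\le C\kappa^\eta$.

*Typical stretching.* While $n-s>T_1$, advance by $T=\lfloor\eta\Lambda/\bar\lambda\rfloor$ periods. Put $f=f_{s,s+T}$, $h=\kappa^{2\eta}H$ and $\Gamma=\kappa^{-\epsilon}e^{\lambda T}$.

Partition the torus into equal squares $Q$ of side between $h/2$ and $h$, with centers $z_Q$ and associated balls $B_Q^+$. Retain $Q$ if $\nu(Q)\ge\kappa^2$ and $\|Df_{s,j}(z_Q)\|\le\Gamma$ throughout the block. By (4), it is likely that the retained squares have total measure at least $1/2$.

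Each block replaces $R$ by $R'=\kappa^{-2\epsilon}e^{\lambda T}R$. There are at most $C/\eta$ blocks, so throughout the construction

$$\hat R_s\le R\le\kappa^{-\eta}\hat R_s .$$

For small η, the hypotheses of Lemma 2 therefore hold.

Let $\mu=|P_{R'}\phi_{s+T}|^2dz$. For each retained square, Lemma 2 gives $\mu(fB_Q^+)\ge w\nu(Q)/5$. The error term is absorbed because $w\nu(Q)\ge c_\eta\kappa^{2N+2}$. Let $\nu'$ be the normalization of

$$\sum_{Q\text{ retained}}\nu(Q)\,\frac{\mu|_{fB_Q^+}}{\mu(fB_Q^+)} .$$

The sets $fB_Q^+$ have bounded overlap. Hence $\nu'$ satisfies (15) at time $s+T$, with $w$ replaced by $cw$.

These sets have diameter below $H/4$, so

$$\mathcal I(\nu')\le4\,\mathcal I(\nu)+4\sum_{|z_Q-z_{Q'}|>H/2}\nu(Q)\nu(Q')\,1\{|fz_Q-fz_{Q'}|\le2H\}.$$

By (5), the sum has expectation at most $C(e^{-\gamma T}+H^\beta)\le C\kappa^{2b'\eta}$, where $b'\in(0,1)$ is independent of η. It is likely to be at most $\kappa^{b'\eta}$.

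It is thus likely that we reach a time $s$ with $r=n-s\in(T_1-T,T_1]$ and

$$w\ge c_\eta m_t^2,\qquad \mathcal I(\nu)\le C_\eta\kappa^{b'\eta}.$$

*Slow stretching.* For the final block take $h=\kappa^{1/4}$, and move the mass of each square $Q$ to its center. Put $\sigma=300\bar\lambda(K'+2)\eta/b$, so that $b\sigma r\ge(K'+2)\eta\Lambda$.

For small η we have $e^{-br}\le H/2$ and $C_\eta\kappa^{b'\eta}\le e^{-C_0\sigma^2r}$. The second inequality holds because $\sigma^2=O(\eta^2)$. Lemma 1 therefore applies.

It is likely that the squares whose centers stretch by at most $\Gamma=e^{(\lambda-b\sigma)r}$ throughout the block have total measure at least $\kappa^{C\eta^2}$. Discarding those with $\nu(Q)<\kappa^2$ loses at most $C\kappa^{3/2}$. Our choice of σ gives $\Gamma R\le\kappa^{\eta-1/2}$, so Lemma 2 applies to the remaining squares. Summing over them, with bounded overlap, gives

$$\|\phi_n\|^2\ge c\,w\,\kappa^{C\eta^2}\ge c_\eta\kappa^{C\eta^2}m_t^2 .$$

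For small κ the constant $c_\eta$ is absorbed by increasing $C$. A union bound over $t$ finishes the proof. ∎

### D. Proof of Theorem 1

Fix η so small that $C\eta^2\le\eta/40$ in Proposition 2. The two propositions then give

$$\|(\phi_n-\bar\phi)1_{\mathcal E^c}\|\le\kappa^{\eta/40}\|\phi_n\|+O(\kappa^N).$$

Since $\langle\phi_n\rangle=0$,

$$|\bar\phi|\,\text{area}(\mathcal E^c)\le\int_{\mathcal E^c}|\phi_n-\bar\phi|+\int_{\mathcal E}|\phi_n| .$$

Consequently

$$\|\phi_n\|_1\le2\int_{\mathcal E^c}|\phi_n-\bar\phi|+2\int_{\mathcal E}|\phi_n|\le2\big(\kappa^{\eta/40}+\kappa^{c_\eta/2}\big)\|\phi_n\|+O(\kappa^N).$$

As $N$ is arbitrary, the theorem follows. ∎

## V. The Long Time Limit

We now prove Theorem 2. The norm of the scalar never increases, so

$$\sum_{j=n_\kappa}^n\ln\frac{\|\phi_{j-n_\kappa}\|}{\|\phi_j\|}\le n_\kappa\ln\frac{\|\phi_0\|}{\|\phi_n\|}.$$

By Markov's inequality, the long time average probability that $\|\phi_{j-n_\kappa}\|>\kappa^{1-N}\|\phi_j\|$ is at most $C\alpha(\kappa)/(N-1)$. At all other times, the inequality of Theorem 1 gives $\langle|X_j|\rangle\le2\kappa^c$.

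For $\kappa<\kappa_N$, the upper limit in Theorem 2 is therefore at most $\kappa^c+C\alpha(\kappa)/(N-1)$. Letting $\kappa\to0$ and then $N\to\infty$ proves the theorem whenever α is bounded.

*Pulsed diffusion.* We need only the following auxiliary bound. It transfers to finite periods the low mode argument of Chemnitz and Chemnitz [14].

**Lemma 3.** *For pulsed diffusion and every nonzero mean zero $\phi_0\in L^2$,*

$$\alpha(\kappa)\le\tfrac14(A_1^2+A_2^2)+2\ln2+4\kappa .$$

*Proof.* Let $F$ be a real solution of $\nabla^2F=-F$ in the plane. Put $g=\nabla F$ and $V=F^2+|g|^2$, and let $\mathsf H$ be the traceless part of the Hessian of $F$. In the Frobenius norm, $|\mathsf Hg|^2=|\mathsf H|^2|g|^2/2$. Direct differentiation gives

$$\tfrac12V^2\nabla^2\ln V=F^2|\mathsf H|^2-2F\,g\cdot\mathsf Hg-\tfrac12F^2(V+|g|^2)\ge-\tfrac12V^2,$$

where we used $|2F\,g\cdot\mathsf Hg|\le F^2|\mathsf H|^2+|g|^4/2$. Thus $\ln V(\zeta)+|\zeta|^2/4$ is subharmonic. This property is preserved by adding such functions $V$, or nonnegative constants. It therefore extends to complex $F$.

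Let $Y=\sum|\hat\phi(k)|^2$, summed over the eight modes with $\max(|k_1|,|k_2|)=1$. A horizontal shear preserves the contribution $Y_0$ of the row $k_1=0$. The rows $k_1=\pm1$ are complex conjugates. If $v(y)$ is the coefficient of $e^{ix}$ in φ, put

$$F(\zeta)=\frac1{2\pi}\int v(y)\,e^{-i(\zeta_1\cos y+\zeta_2\sin y)}\,dy .$$

Then $\nabla^2F=-F$. The shear corresponds to a point ζ uniformly distributed on the circle $|\zeta|=A_1$, and the unsheared scalar to $\zeta=0$. At each ζ, the quantity $Y_0+2(|F|^2+|\nabla F|^2)$ lies between $Y/2$ and $Y$.

By the sub-mean inequality, the shear lowers $\mathbb E\ln Y$ by at most $A_1^2/4+\ln2$. The vertical shear is treated in the same way, and diffusion lowers $\ln Y$ by at most $4\kappa$. Since $\|\phi\|^2\ge Y$, it suffices to find one time at which $\mathbb E\ln Y>-\infty$.

At a fixed time, $Y$ is real analytic in finitely many phases. Its logarithm is therefore integrable unless $Y$ vanishes identically. Under a horizontal shear, mean square mass moves from $(k_1,k_2)$ to $(k_1,k_2+l)$ with weight $J_l(A_1k_1)^2$, and similarly under a vertical shear.

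At a nonzero argument, Bessel functions of consecutive orders never vanish together. By the three-term recurrence, neither do $J_{l-1}$ and $J_{l+1}$ for $l\ne0$. Starting from any $k\ne0$, mass thus reaches a mode with $k_1k_2\ne0$ just before a vertical shear. It next reaches a mode $(\pm1,k_2)$, and then $(\pm1,0)$ or $(\pm1,1)$. Hence $Y$ does not vanish identically at that time. ∎

This completes the proof of Theorem 2.

## VI. Conclusion and Discussion

For a scalar decaying in the random sine flow, the normalized pdf collapses onto the origin at large Peclet number, and all absolute moments of order above two diverge. The proof does not assume that a self-similar pdf exists. Nor does it depend on whether the decay rate is controlled locally or globally in the sense of [6].

The power law in (2) has the correct form. The smoothing estimate gives

$$\|\phi_j\|_\infty\le C\kappa^{-2/3}\|\phi_j\|+O(\kappa^\infty)\|\phi_{j-1}\| .$$

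At the times singled out in Section V, the flatness therefore satisfies

$$\tfrac14\kappa^{-2c}\le\langle X^4\rangle\le C\kappa^{-4/3},$$

with $c$ the exponent of Theorem 1.

That exponent is not explicit and may be small. The nearly Gaussian cores reported in [1], at κ of order $10^{-3}$, are thus compatible with our theorems, but they cannot persist as $\kappa\to0$.

Three questions remain. For continuous diffusion, Theorem 1 is unconditional, but we have not proved the bound on α needed in Theorem 2. We have not treated the other limit considered in [1], that of strong flows at fixed κ. Finally, we have not determined the shape of the pdf on the scale of its shrinking core.
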